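\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\td}{\mathsf{td}}
\newcommand{\mtd}{\mathsf{mtd}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Col}{\mathsf{Col}}

\title{Counting Patterns in Constant Space Beyond Matched Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komarath, Kumar, Mishra and Sethia count the homomorphisms from a fixed pattern $G$ to an $m$-edge host in constant space and $\Ot(m^{\lceil\mtd(G)/2\rceil})$ time, where $\mtd$ is matched treedepth. We use cancellations to go below this bound. For an absolute $\eps>0$, every pattern on $k\ge4$ vertices can be counted in constant space and $\Ot(m^{(1-\eps)k/2})$ time. In particular, $4$-cliques in $n$-vertex graphs can be counted in constant space and $O(n^{4-\eps})$ time, contrary to a conjecture. For $h$-uniform hypergraphs we beat brute force as soon as $k\ge2h$, and we prove that this threshold is exact for arithmetic formulas. These results answer questions of Jabal Ameli, Mohrin and Nederlof. We also count all $k$-edge patterns, including cycles and paths, in constant space and $m^{O(k\log\log k/\sqrt{\log k})}$ time.
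\end{abstract}

\section{Introduction}

Let $G$ be a fixed graph, the \emph{pattern}, and let $H$ be a \emph{host} graph with $n$ vertices and $m$ edges. We want to count the homomorphisms from $G$ to $H$, the subgraphs of $H$ isomorphic to $G$, or the induced ones. If $G$ has $k$ vertices, trying all maps takes $\Ot(n^k)$ time\footnote{$\Ot$ suppresses polylogarithmic factors. Hidden constants may depend on the pattern.} and stores only a constant number of words. We ask how much time can be saved without giving up this space bound.

Branching along an elimination tree reduces the time to $\Ot(n^{\td(G)})$, where $\td$ is treedepth \cite{KPR}. For sparse hosts, Komarath, Kumar, Mishra and Sethia \cite{KKMS} introduced matched treedepth and obtained $\Ot(m^{\lceil\mtd(G)/2\rceil})$. Deeds, Merkl, Pichler and Suciu \cite{DMPS} measure each root-to-leaf path by its fractional edge cover number, which can lower the exponent further. For the clique $K_k$, these methods stop at $n^k$ and $m^{k/2}$. Komarath, Kumar and Pareek \cite{KKP} base a lower bound on the conjecture that $K_4$ cannot be counted in constant space and $O(n^{4-\eps})$ time.

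Jabal Ameli, Mohrin and Nederlof \cite{JMN} recently counted $6$-cliques in $O(n^{5.97})$ time and $O(\log n)$ space. They ask whether a polynomial saving in polylogarithmic space is possible for $K_3$, $K_4$ and $K_5$, and for $3$-uniform hypercliques of some size. We obtain such a saving in all these cases except $K_3$, for which we show that no arithmetic formula can give one.

\subsection{Connection to arithmetic formulas}

The algorithms of \cite{KPR,KKMS,DMPS} evaluate formulas for the \emph{homomorphism polynomial}
\[
\Hom_G[H]=\sum_{\phi}\ \prod_{uv\in E(G)}x_{\phi(u)\phi(v)},
\]
where $\phi$ ranges over the homomorphisms from $G$ to $H$. These formulas are monotone. On complete hosts, monotone formulas need size $\Omega(n^{\td(G)})$ \cite{KPR}, so no such algorithm has an exponent of $m$ below $\td(G)/2$. Our algorithms also evaluate formulas, but they subtract. It is convenient to use the \emph{coloured} polynomial of a graph or hypergraph $G$,
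\[
\Col_{G,n}=\sum_{x\in[n]^{V(G)}}\ \prod_{p\in E(G)}A_p(x|_p),
\]
in which each edge $p$ has its own table $A_p$ of indeterminates.

\subsection{Our findings}

Table~\ref{tab} lists our running times next to the best earlier constant-space bounds known to us. All our algorithms are deterministic.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Pattern & Earlier & This paper\\\hline
$K_4$ & $n^4$, \ $m^2$ & $n^{4-\eps}$, \ $m^{2-\eps}$\\
$K_5$ & $n^5$, \ $m^{5/2}$ & $n^{5-\eps}$, \ $m^{5/2-\eps}$\\
$h$-uniform $k$-clique, $h\ge3$, $k\ge2h$ & $n^k$ & $n^{(1-\eps_h)k}$\\
$k$-cycle or $k$-path, as a subgraph & $m^{\Theta(k)}$ & $m^{O(k\log\log k/\sqrt{\log k})}$\\\hline
\end{tabular}
\caption{Counting in constant space, up to polylogarithmic factors.}\label{tab}
\end{table}

\paragraph{Patterns with few vertices.} Our main result determines when formulas can beat brute force for all uniform patterns of a given size.

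\begin{restatable}{theorem}{thmdense}\label{thm:dense}
For every $h\ge2$ there is $\eps_h>0$ with the following property. Let $G$ be an $h$-uniform pattern on $k\ge2h$ vertices. Its homomorphisms, copies and induced copies in an $n$-vertex host can be counted in constant space and $\Ot(n^{(1-\eps_h)k})$ time. Moreover, $\Col_{G,n}$ has formulas of this size.
\end{restatable}

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Let $G$ be the complete $h$-uniform hypergraph on $k$ vertices, where $h\le k<2h$. Every formula for $\Col_{G,n}$ has size $\Omega(n^k)$.
\end{restatable}

For graphs the threshold is therefore four vertices. The saving carries over to sparse hosts.

\begin{restatable}{theorem}{thmsparse}\label{thm:sparse}
There is $\eps\in(0,1/2)$ with the following property. Let $k\ge4$ and let $G$ be a graph with at most $k$ vertices. Its homomorphisms, copies and induced copies in an $m$-edge host can be counted in constant space and $\Ot(m^{(1-\eps)k/2})$ time.
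\end{restatable}

\paragraph{Patterns with few edges.} For bounded-degree expanders, treedepth is linear in the number of edges. Such graphs are homomorphic images of long cycles, so the method of \cite{KKMS} needs $m^{\Theta(k)}$ time to count $k$-cycles. Here the exponent can be reduced by an unbounded factor.

\begin{restatable}{theorem}{thmedges}\label{thm:edges}
Let $G$ be a graph with at most $k$ edges, where $k\ge3$. Its homomorphisms and copies in an $m$-edge host can be counted in constant space and $m^{O(k\log\log k/\sqrt{\log k})}$ time. The constant in the exponent is absolute.
\end{restatable}

\paragraph{Arbitrary patterns.} Both algorithms can be run on subtrees of an elimination tree. We call the resulting exponent the \emph{reduced depth} $\rd(G)$ (Definition~\ref{def:rd}). The next theorem contains the matched treedepth theorem of \cite{KKMS}.

\begin{restatable}{theorem}{thmall}\label{thm:all}
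Let $G$ be a connected graph with at least one edge. Its homomorphisms to an $m$-edge host can be counted in constant space and $\Ot(m^{\rd(G)})$ time, and $\rd(G)\le\lceil\mtd(G)/2\rceil$.
\end{restatable}

The inequality is strict whenever $G$ has $k\ge4$ vertices and $\mtd(G)>(1-\eps)k$. It is also strict for the patterns in Remark~\ref{rem:strict}, and the ratio of its two sides tends to zero on bounded-degree expanders. One might hope to save a fixed amount for every pattern with $\mtd(G)\ge4$. For formulas this is false.

\begin{restatable}{theorem}{thmnouniform}\label{thm:nouniform}
For every even $s\ge2$ there is a graph $G_s$ with $\mtd(G_s)=4$ such that, for infinitely many hosts $H$, every formula for $\Hom_{G_s}[H]$ has size $\Omega(m^{2-1/s})$.
\end{restatable}

Our constants $\eps$ and $\eps_h$ are extremely small. For cliques on six or more vertices in dense graphs, the saving of \cite{JMN} is larger. Theorem~\ref{thm:edges} is asymptotic in $k$ and does not improve the $\Ot(m^3)$ bound of \cite{KKMS} for $C_{11}$. Our lower bounds concern formulas only, so other kinds of constant-space algorithm for triangles are not excluded.

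\subsection{Related work}

With polynomial space, cliques can be counted faster by matrix multiplication \cite{NP}. Alman, Li, Pant, Pratt and Williams \cite{ALPPW} and Fischer \cite{Fischer} recently beat brute force for hypercliques when space is unrestricted. One step in our proof of Theorem~\ref{thm:dense} renames the variables of one of two sums so that they can share products. This is a form of Pan's trilinear aggregation \cite{Pan}. We combine it with an induction over set families and a colouring lemma. The split by degree in Theorem~\ref{thm:sparse} follows Alon, Yuster and Zwick \cite{AYZ}.

Two preprints refuting the Exponential Time Hypothesis \cite{OpenAI,Claude} save the same factor in the exponent as Theorem~\ref{thm:edges}, and \cite{OpenAI} contracts sparse tensor networks in subexponential time (see the statement in \cite{SS}). Priority for subexponential contraction is theirs. Our contribution in Theorem~\ref{thm:edges} is the constant-space algorithm for fixed patterns. Its proof uses polynomial interpolation to approximate a matrix up to low rank, as Alman and Williams do \cite{AW}. We know \cite{JMN,ALPPW,Fischer,OpenAI,Claude} only through their statements, so our arguments may overlap with theirs. None of our proofs relies on these papers.

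\section{Preliminaries}

The number of copies of $G$ is a fixed rational linear combination of homomorphism counts from graphs with no more vertices and no more edges than $G$. For induced copies the same holds with graphs that have no more vertices than $G$ \cite{CDM}. Homomorphism counts multiply over the components of the pattern. In Theorems~\ref{thm:sparse} and~\ref{thm:edges} it therefore suffices to count homomorphisms from connected patterns.

Throughout, each pattern vertex may have a \emph{list} of allowed images, with a membership test that takes constant space and $\Ot(1)$ time. Fixing the image of a vertex amounts to deleting it and shrinking the lists of its neighbours.

\begin{definition}
Let $P$ be a fixed finite set. A \emph{network} over $P$ has $b$ Boolean variables, each with a \emph{scope} $X\subseteq P$. For each $p\in P$ it has a \emph{table} $A_p$. This is a function from $\{0,1\}^b$ to a commutative ring that depends only on the variables whose scope contains $p$. The \emph{value} of the network is $\sum_{x}\prod_{p\in P}A_p(x)$.
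\end{definition}

A \emph{transversal} of a set family is a set that meets all its members.

\begin{definition}
A family $\F\subseteq2^P$ is \emph{admissible} if it is closed under taking supersets, has no transversal of size at most one, and its transversals of size two are pairwise disjoint. The two elements of such a transversal are \emph{partners}. A network is \emph{$(\F,\ell)$-rich} if, for every $X\in\F$, at least $\ell$ variables have scope contained in $X$.
\end{definition}

Adding members only removes transversals. So a family that contains an admissible family and is closed under supersets is itself admissible.

An \emph{elimination tree} of a connected graph $G$ consists of a root $r$ and, below it, elimination trees of the components of $G-r$. Its depth is the largest number of vertices on a root-to-leaf path. It is \emph{matched} \cite{KKMS} if the $j$ vertices of each such path can be covered by $\lceil j/2\rceil$ edges of $G$ joining consecutive vertices of the path. The least depths of an elimination tree and of a matched one are $\td(G)$ and $\mtd(G)$. We write $G_v$ for the graph induced by $v$ and its descendants.

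\subsection{Representation of graphs}

We use a RAM with words of $O(\log n)$ bits. Constant space means a constant number of words besides the read-only input. The host has vertex set $[n]$, and its edges are stored in a sorted array, so adjacency can be tested in $\Ot(1)$ time. For graphs the array holds all $2m$ oriented edges. For bounds in terms of $m$ we ignore isolated host vertices, which a connected pattern with an edge never uses.

Given an integer $D\ge1$, call a host vertex \emph{heavy} if its degree is at least $D$, and \emph{light} otherwise. The edges leaving a heavy vertex occupy an interval of the array that contains a multiple of $D$. We \emph{name} the vertex by the least $i$ such that $iD$ lies in this interval. Names are at most $2m/D$, and a name can be validated and decoded by binary search. This uses random access to the array, whereas \cite{KKMS} needs only adjacency tests and ordered traversal. We omit roundings of $D$.

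\section{Patterns with few vertices}

Theorems~\ref{thm:dense} and~\ref{thm:sparse} follow from a statement about networks.

\begin{theorem}\label{thm:network}
For every admissible $\F\subseteq2^P$ there is $\eps>0$ such that the value of every $(\F,\ell)$-rich network with $b$ variables is computed by a formula of size $O(2^{b-\eps\ell})$ in the table entries. Given access to the tables, the formula can be evaluated in $2^{b-\eps\ell}b^{O(1)}$ steps, storing $O(b)$ bits and $O(1)$ ring elements. Every intermediate value is a sum of $2^{O(b)}$ signed products of at most $|P|$ entries.
\end{theorem}

The idea is to split the sum on one variable, rename other variables in one of the two halves, and let most tables choose their half independently. This is cheaper, but it creates mixed terms that must be subtracted. In each mixed term some variables acquire a scope outside $\F$, so induction on $\F$ gives a saving for these terms too. A two-colouring of $P$ decides which tables must choose together.

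\subsection{Colouring admissible families}

Let $\F$ be admissible with $\emptyset\notin\F$. For $e\in P$, the family $\F_e=\{X\in\F:e\notin X\}$ is nonempty. An \emph{$e$-clause} is a minimal transversal of $\F_e$. Such clauses exist, are nonempty, and do not contain $e$. Let $U_e$ be their union. The \emph{$e$-blocks} are the connected components of the hypergraph on $U_e$ formed by the $e$-clauses. Note that $\{x\}$ is an $e$-clause exactly when $x$ and $e$ are partners.

\begin{lemma}\label{lem:hybrid}
Every minimal member of $\F_e$ is contained in $U_e$. If some $e$-block meets both $W\subseteq P$ and $P\setminus W$, then $\F_e$ has minimal members $X,Y$ such that
$(X\setminus W)\cup(Y\cap W)\notin\F$.
\end{lemma}

\begin{proof}
Let $X$ be minimal in $\F_e$ and let $p\in X$. No member of $\F_e$ lies inside $X\setminus\{p\}$, so the complement of this set contains an $e$-clause. That clause meets $X$, necessarily in $p$. Hence $p\in U_e$.

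For the second claim, some $e$-clause $B$ meets both $W$ and $P\setminus W$. By the minimality of $B$, there are minimal members $X,Y$ of $\F_e$ such that $X$ misses $B\setminus W$ and $Y$ misses $B\cap W$. Then $(X\setminus W)\cup(Y\cap W)$ misses $B\cup\{e\}$, which is a transversal of $\F$.
\end{proof}

\begin{lemma}\label{lem:nest}
Suppose $e\ne e'$ are not partners. If $B$ is an $e'$-clause whose $e'$-block does not contain $e$, then $B$ is contained in an $e$-clause.
\end{lemma}

\begin{proof}
The set $B\cup\{e'\}$ is a transversal of $\F$, so it contains an $e$-clause $C$. Likewise $C\cup\{e\}$ contains an $e'$-clause $B'$. As $e'\notin B'$, we have $B'\subseteq B\cup\{e\}$. Since $e$ and $e'$ are not partners, $B'\ne\{e\}$. So $B'$ meets $B$ and lies in the same $e'$-block, which gives $e\notin B'$. Minimality now gives $B'=B$, and thus $B\subseteq C$.
\end{proof}

\begin{lemma}\label{lem:colour}
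The set $P$ has a two-colouring in which, for every $e$, every $e$-block contains an element whose colour differs from that of $e$.
\end{lemma}

\begin{proof}
Partners form a matching, so there are colourings in which partners differ. Call such a colouring \emph{optimal} if it minimises the number of pairs $(e,R)$ with $R$ a monochromatic $e$-block. Call $(e,R)$ \emph{bad} if $R$ is an $e$-block and $R\cup\{e\}$ is monochromatic. Suppose an optimal colouring has a bad pair $(e,R)$, say red.

No $x\in R$ has a partner. Indeed, a partner $x'$ would be blue, so $x'\ne e$. Neither $x$ nor $x'$ would then be a partner of $e$, so $\{x,x'\}$ would be an $e$-clause, putting a blue element in $R$. In particular $|R|\ge2$.

Recolour an arbitrary $x\in R$ blue. Partners still differ, and $R$ is no longer monochromatic. By optimality, some $e'$-block $R'$ has become monochromatic. It contains $x$ and is blue, so
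\[
R'\cap(R\cup\{e\})=\{x\}.
\]
Also $e'\ne e$, since distinct $e$-blocks are disjoint. Take an $e'$-clause $B$ with $x\in B\subseteq R'$. If $e$ and $e'$ were not partners, Lemma~\ref{lem:nest} would give $B\subseteq R$. Then $B=\{x\}$, and $x$ would have a partner. So $e'$ is the partner of $e$, and $R'$ is the unique $e'$-block containing $x$. Thus only one pair has been added to the count. The new colouring is again optimal, and $(e',R')$ is bad because $e'$ is blue.

Repeat this step indefinitely, never choosing the element that was just recoloured. We obtain pairs $(e_i,R_i)$ and elements $x_i\in R_i\cap R_{i+1}$ with $x_{i+1}\ne x_i$, where $(e_i,R_i)$ is bad just before $x_i$ is recoloured. The $e_i$ alternate between $e$ and $e'$, whose colours never change.

Let $j$ be least such that $(e_j,R_j)=(e_i,R_i)$ for some $i<j$. Then $x_i$ was recoloured again at some step $i'$ with $i<i'<j$. Since $x_i$ lies in only one $e$-block and one $e'$-block, $(e_{i'},R_{i'})$ equals $(e_i,R_i)$ or $(e_{i+1},R_{i+1})$. The choice of $j$ forces $i'=i+1$. This contradicts $x_{i+1}\ne x_i$.
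\end{proof}

\subsection{Evaluating networks}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
We use downward induction on $|\F|$. If $\emptyset\in\F$, at least $\ell$ variables are read by no table. We sum over the other variables and multiply by a power of two.

Now let $\emptyset\notin\F$, and let $\eps'>0$ work for all the finitely many admissible families that strictly contain $\F$. Colour $P$ by Lemma~\ref{lem:colour} and put $t=|P|$. Choose $\alpha\in(0,1)$ and then an integer $r$ such that
\begin{equation}\label{eq:par}
(3t2^t/\alpha)^{\alpha}\le\sqrt2,\qquad \eps'\alpha r/2^t\ge t^2+1.
\end{equation}
Let $N=\lfloor\ell/(2t(1+4^tr))\rfloor$.

\emph{Gadgets.} For each $e\in P$ we form $N$ gadgets \emph{owned by} $e$. Each consists of
\begin{itemize}
\item a \emph{control} variable with scope contained in $U_e$, and
\item for each ordered pair $(X,Y)$ of minimal members of $\F_e$, a \emph{word} $w_{X,Y}$ of $r$ variables with scopes contained in $X$.
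\end{itemize}
We have $U_e\in\F$ by Lemma~\ref{lem:hybrid}, and the $tN$ gadgets need at most $\ell/2$ variables in total. So the variables can be chosen greedily and all distinct. By the same lemma, only tables in $U_e$ read the variables of a gadget owned by $e$. To \emph{transpose} a gadget is to exchange the values of $w_{X,Y}$ and $w_{Y,X}$ for all pairs $\{X,Y\}$.

Let $\gamma$ assign a function $\gamma_g:U_e\to\{0,1\}$ to each gadget $g$, where $e$ is the owner of $g$. For an assignment $x$ to the $b-tN$ non-control variables, define $A_p^\gamma(x)$ as follows. For every gadget $g$ with $p$ in the domain of $\gamma_g$, set its control to $\gamma_g(p)$, and transpose it if $\gamma_g(p)=1$. Then look up $A_p$. Put
\[
Z(\gamma)=\sum_x\prod_{p\in P}A_p^\gamma(x).
\]
If every $\gamma_g$ is constant, all tables use the same controls and the same permutation of $x$. Permuting $x$ does not change the sum. Hence the value $Z$ of the network is the sum of $Z(\gamma)$ over those $\gamma$ for which every $\gamma_g$ is constant.

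For a gadget $g$ owned by $e$, let $\Gamma_g$ be the set of functions $U_e\to\{0,1\}$ that are constant on the elements coloured differently from $e$. Let $J_g$ be the set of nonconstant functions in $\Gamma_g$. The constant functions are exactly $\Gamma_g\setminus J_g$, so
\begin{equation}\label{eq:expand}
Z=\sum_{Q}(-1)^{|Q|}\sum_{\substack{\gamma_g\in J_g\\ (g\in Q)}}\ \ \sum_{\substack{\gamma_g\in\Gamma_g\\ (g\notin Q)}}Z(\gamma),
\end{equation}
where $Q$ ranges over all sets of gadgets. We treat small and large $Q$ separately.

\emph{Terms with $|Q|\le\alpha N$.} Enumerate $Q$ and $(\gamma_g)_{g\in Q}$. By \eqref{eq:par}, the number of choices is at most
\[
\sum_{j\le\alpha N}\binom{tN}{j}2^{tj}\le(3t2^t/\alpha)^{\alpha N}\le2^{N/2}.
\]
Enumerate $x$ as well. For $g\notin Q$ with owner $e$, a function in $\Gamma_g$ is described by independent bits. There is one \emph{shared} bit for the elements of $U_e$ coloured differently from $e$, which exist by Lemma~\ref{lem:colour}. There is one \emph{private} bit for each other element of $U_e$. So the remaining sum is the product of
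\[
\sum_{\substack{\text{shared bits of gadgets}\\ \text{with a blue owner}}}\ \ \prod_{p\text{ red}}\ \ \sum_{\text{private bits of }p}A_p^\gamma(x)
\]
and the same expression with the colours exchanged. The sums above an occurrence of $A_p$ involve at most one bit from each gadget. They involve no bit from the $N$ gadgets owned by $p$, because $p\notin U_p$. So this formula has size $O(2^{(t-1)N})$. The total size for small $Q$ is
\[
O\bigl(2^{N/2}\cdot2^{b-tN}\cdot2^{(t-1)N}\bigr)=O(2^{b-N/2}).
\]

\emph{Terms with $|Q|>\alpha N$.} Enumerate $Q$ and all of $\gamma$, in at most $2^{tN+t^2N}$ ways. Each $Z(\gamma)$ is the value of a network with $b-tN$ variables, whose scopes are as follows. Variables outside the gadgets keep their scopes. For a gadget $g$, put $W=\gamma_g^{-1}(1)$. A table $p\notin W$ reads $w_{X,Y}$ only if $p\in X$, and a table $p\in W$ reads it only if $p\in Y$. So we give this word the scope $(X\setminus W)\cup(Y\cap W)$.

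Let $g\in Q$ have owner $e$. If $\gamma_g$ were constant on every $e$-block, then by Lemma~\ref{lem:colour} it would equal the shared bit everywhere, contrary to $\gamma_g\in J_g$. Lemma~\ref{lem:hybrid} therefore gives a word of $g$ whose scope is not in $\F$. By the pigeonhole principle, at least $\ell'=\alpha Nr/2^t$ variables have one common scope $X^*\notin\F$.

For each $X\in\F$, at least $\ell/2\ge\ell'$ variables outside the gadgets have scope contained in $X$. So the new network is $(\F',\ell')$-rich, where $\F'$ consists of $\F$ and all supersets of $X^*$. By induction and \eqref{eq:par}, the total size for large $Q$ is
\[
O\bigl(2^{tN+t^2N}\cdot2^{b-tN-\eps'\ell'}\bigr)=O(2^{b-N}).
\]
Hence $\eps=1/(4t(1+4^tr))$ works for $\F$.

\emph{Time and space.} The recursion has depth at most $2^t$. Each level stores the scopes, $Q$, $\gamma$ and $x$, which take $O(b)$ bits, and a constant number of partial sums and products. The greedy choice of gadgets is stored as one constant-size label per variable: its owner, and its pair $(X,Y)$ or the mark ``control''. Variables with the same label are dealt to the gadgets in order. Advancing a loop, or translating a lookup through all levels, takes $b^{O(1)}$ steps. Finally, the formula has a bounded number of nested sums, each with $2^{O(b)}$ terms. Every product multiplies expressions in disjoint sets of tables. This gives the claim about intermediate values.
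\end{proof}

\subsection{Counting in dense and sparse hosts}

\thmdense*

\begin{proof}
Split $V(G)$ into $2h$ groups, each of size at least $\lfloor k/2h\rfloor\ge k/4h$. Encode the image of each vertex by $\lceil\log_2n\rceil$ Boolean variables. Let $P$ be the set of $h$-subsets of $[2h]$, and give the variables of group $i$ the scope $X_i=\{p\in P:i\in p\}$.

Each condition on the images involves at most $h$ vertices. This covers valid encodings, lists, edges, non-edges and distinctness. So each required condition, or each factor of $\Col_{G,n}$, can be multiplied into one table. For copies we divide the final count by the number of automorphisms of $G$.

Let $\F$ consist of all supersets of the $X_i$. A transversal of $\F$ is a collection of $h$-sets covering $[2h]$. No single set does this, and two sets do so only if they are complementary. Thus $\F$ is admissible. The network is $(\F,\frac{k}{4h}\log_2n)$-rich, so Theorem~\ref{thm:network} applies. When counting, all intermediate integers have $O(\log n)$ bits.
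\end{proof}

\begin{remark}
For every fixed $h\ge2$, the same argument solves Max-$h$-SAT on $N$ variables in polynomial space and, up to polynomial factors, $2^{(1-\eps_h)N}$ time. Split the variables into $2h$ groups and work over $\mathbb Z[z]$. Each table returns $z^j$ when $j$ of the clauses assigned to it are satisfied.
\end{remark}

\thmsparse*

\begin{proof}
For a threshold $D$, we sum over the constantly many ways to declare each pattern vertex heavy or light, and enforce the declaration by lists. We use two facts.
\begin{enumerate}
\item Suppose a pattern on $s\ge2$ vertices has a spanning tree whose internal vertices are light. Then its homomorphisms can be enumerated in $\Ot(mD^{s-2})$ time, by mapping one tree edge and extending along the tree.
\item Forests on at most three vertices are unions of stars. Their homomorphisms can be counted in $\Ot(m)$ time, by trying each image of a centre and treating its leaves separately.
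\end{enumerate}
Put $\eta=\eps_2/16$, where $\eps_2<1$ comes from Theorem~\ref{thm:dense}. We first show, for every $k\ge4$, that some exponent $k/2-\sigma_k$ with $0<\sigma_k\le1/4$ suffices.

Let $G\ne K_4$ be connected with two to four vertices. It has a spanning tree such that deleting any one internal vertex from $G$ leaves a forest. If $G$ has no triangle, any spanning tree works. Otherwise take the star at a vertex adjacent to all others. Let $D=m^{1/4}$. If some internal vertex is heavy, we enumerate its image and use fact 2. If none is, we use fact 1. The time is $\Ot(m^{7/4})$.

For $K_4$ let $D=m^{1/2-\eta}$. If some vertex is light, fact 1 gives the exponent $2-2\eta$. Otherwise we apply Theorem~\ref{thm:dense} to the names of the heavy vertices. This gives the exponent $4(1-\eps_2)(1/2+\eta)<2$.

For $k\ge5$ let $\sigma_k=\sigma_{k-1}/2$ and $D=m^{1/2-\sigma_k}$. If some vertex is heavy, we enumerate its image and use induction. Otherwise we use fact 1. In both cases the exponent is at most $k/2-\sigma_k$.

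It remains to make the saving proportional to $k$. Let $D=m^{1/2-\eta}$. Suppose $a$ pattern vertices are heavy and the light ones induce $c$ components, and put $u=k-a-c$. A light component on $s$ vertices can be enumerated in $\Ot(mD^{s-1})$ time, and $s-1\le u$. We can enumerate all light components jointly and then apply Theorem~\ref{thm:dense} to the heavy vertices, or brute force if $a\le3$. Alternatively, we can enumerate the heavy vertices and then treat the light components separately. The two exponents are at most
\begin{align*}
E_1&=c+(\tfrac12-\eta)u+(\tfrac12+\eta)(1-\eps_2)a+3,\\
E_2&=1+(\tfrac12-\eta)u+(\tfrac12+\eta)a.
\end{align*}
The smaller one is at most
\[
\tfrac14E_1+\tfrac34E_2=\tfrac c4+(\tfrac12-\eta)u+(\tfrac12+\eta)(1-\tfrac{\eps_2}4)a+\tfrac32\le(\tfrac12-\eta)k+\tfrac32 .
\]
For $k\ge3/\eta$ this is at most $(1-\eta)k/2$. The finitely many smaller $k$ are covered by the savings $\sigma_k$.
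\end{proof}

\section{Patterns with few edges}

\thmedges*

\begin{proof}
We may assume that $G$ is connected and has exactly $k$ edges, with $k$ large. Let $K$ be the largest power of two with $K^{5K}\le k$, so $K=\Theta(\log k/\log\log k)$. A \emph{location} is an element of the group $\Lambda=(\mathbb F_2^{\log_2K})^K$. It has $K$ coordinates, each with $K$ possible values. Put $q=|\Lambda|=K^K$.

\emph{Wires.} Create a node for each vertex and each edge of $G$. For every vertex $v$, run a directed path of wires from the node $v$ through the nodes of the edges at $v$. There are $2k$ wires, and every node has at most four wire ends. Each end holds the name of a host vertex (for $D=1$), written with $\lceil\log_K2m\rceil$ digits in base $K$.

A vertex node tests that its name is valid and in the list. An edge node tests that its names agree along each of its two paths, and that the two named vertices are adjacent. The required count $Z$ is the number of assignments that pass all tests and agree at the two ends of every wire.

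Place the nodes at independent uniform locations. The number of wires from $x$ to $y$ has mean $\mu=2k/q^2$. Its variance is at most $7\mu$, since a wire shares a node with at most six others. By Chebyshev's inequality, the probability that any of these numbers exceeds $2\mu$ is at most $7q^2/\mu<1$. Fix a placement where none does; it depends only on $G$. Add dummy wires, with both ends forced to a fixed value, until every ordered pair of locations has $\lfloor2\mu\rfloor$ wires.

Split each wire into single-digit wires, and let $S$ be their total number. Then $S=O(\log m)$ and $K^S=O(m^{4k})$. Group them into \emph{bundles}. Bundle $j$ has a shift $g_j\in\Lambda$ and consists of one wire from $x$ to $x+g_j$ for every $x\in\Lambda$.

Let $a_{j,x}$ and $b_{j,x}$ be the digits at the tail and the head that bundle $j$ has at location $x$. Let $\Omega$ be the set of the $KS$ triples (bundle, digit, location), and put
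\[
I(a)=\{(j,a_{j,x},x)\}_{j,x},\qquad J(b)=\{(j,b_{j,x},x)\}_{j,x}.
\]
Let $\Pi$ be the permutation matrix on $\Omega$ with a one in each row $(j,\beta,x)$ at column $(j,\beta,x+g_j)$. The minor $\det\Pi[I(a),J(b)]$ is $\pm1$ if the ends of every wire agree, and $0$ otherwise. Writing $F_x$ for the product of the tests at location $x$, we get
\begin{equation}\label{eq:det}
Z=\sum_{a,b}\ \bigl(\det\Pi[I(a),J(b)]\bigr)^2\prod_{x\in\Lambda}F_x(a,b).
\end{equation}

\emph{Approximating the shifts.} Let $\delta=\lceil\sqrt{6K\ln K}\,\rceil$. The matrix of a shift on $\Lambda$ is a product $X_1\cdots X_{K'}$ of $K'\le K$ nontrivial shifts in distinct coordinates. The characters of $\Lambda$ diagonalise all the $X_i$. For a uniform character, the eigenvalues $\chi_i$ are independent uniform signs.

The sum $\sum\chi_i$ determines $\prod\chi_i$ and takes at most $\delta+1$ values in $[-\delta,\delta]$. So some rational polynomial $\pi$ of degree at most $\delta$ satisfies $\pi(\sum\chi_i)=\prod\chi_i$ in that range. By Hoeffding's inequality, the sum leaves the range with probability at most $2K^{-3}\le K^{-2}$. Hence $X_1\cdots X_{K'}-\pi(\sum X_i)$ has rank at most $q/K^2$.

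Doing this for each pair $(j,\beta)$ gives $\Pi=B+L$. Here $L$ has rank at most $S/K$, and every nonzero entry of $B$ joins locations that differ in at most $\delta$ coordinates. Both matrices are block diagonal with $q\times q$ blocks, drawn from a finite list that depends only on $K$.

\emph{Choosing a coordinate.} Multiply each entry of $B$ that joins locations $x$ and $y$ by $\prod_{i:x_i\ne y_i}\lambda_i$, where $\lambda_1,\dots,\lambda_K$ are indeterminates. Call the result $B(\lambda)$. Replacing $\Pi$ by $B(\lambda)+L$ in \eqref{eq:det} gives a polynomial $Z(\lambda)$ whose coefficients sum to $Z$. Its total degree is at most $2\delta S$. So each of its monomials has degree at most $\Delta=2\delta S/K$ in some $\lambda_i$.

Fix $i$, and split $\Omega$ into $K$ \emph{classes} by the $i$th coordinate of the location. Order $\Omega$ so that the classes are intervals; this does not change a squared minor. Write $B(\lambda)+L=C+E$, where $C$ consists of the entries of $B(\lambda)$ inside classes. Then $E-L$ is divisible by $\lambda_i$. Expand
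\begin{equation}\label{eq:laplace}
\det(C+E)[I,J]=\sum_{\substack{I'\subseteq I,\ J'\subseteq J\\ |I'|=|J'|}}(-1)^{\rho(I,I')+\rho(J,J')}\det E[I',J']\,\det C[I\setminus I',J\setminus J'],
\end{equation}
where $\rho(I,I')=\sum_{\omega\in I}|\{\omega'\in I':\omega'\ge\omega\}|$.

By multilinearity in the rows and the rank bound on $L$, every monomial of $\det E[I',J']$ has degree at least $|I'|-S/K$ in $\lambda_i$. Let $Z_i(\lambda)$ be obtained from $Z(\lambda)$ by keeping, in both copies of the determinant, only the terms with $|I'|\le s:=\Delta+S/K$. Then $Z_i$ and $Z$ agree on all monomials of degree at most $\Delta$ in $\lambda_i$. The total degree of $Z_i$ is also at most $2\delta S$.

To evaluate $Z_i$ at a point, enumerate $(I',J')$ for both copies of \eqref{eq:laplace}. Each of these four sets has at most $(3K^2)^s$ choices. Once they are fixed, the sum over $(a,b)$ factors over the classes. Indeed, the tests $F_x$, the signs, and the conditions $I'\subseteq I(a)$ and $J'\subseteq J(b)$ all factor. The minor of $C$ is the product of its minors in the classes, where a non-square one counts as zero. Each class holds $2S/K$ wire ends, so its factor is a sum of $K^{2S/K}$ terms. The total number of terms evaluated is
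\[
K^{O(\delta S/K)}=m^{O(k\delta/K)}=m^{O(k\log\log k/\sqrt{\log k})}.
\]

\emph{Constant space.} Subsets of $\Omega$ and assignments $(a,b)$ take $O(\log m)$ bits. Every minor above is, up to sign, a product of minors of order at most $q$, and the sign is found by counting inversions.

We work modulo each prime $p\in(cS,2cS]$ in turn. For a large constant $c$ depending on $G$, these primes exceed $2\delta S+1$ and all denominators in $B$. By Chebyshev's estimates, their product exceeds $K^S\ge Z$ and has $O(S)$ bits. For an exponent vector $d$ of total degree at most $2\delta S$, choose $i$ with $d_i\le\Delta$. Modulo $p$, the coefficient of $\lambda^d$ in $Z(\lambda)$ is
\[
(p-1)^{-K}\sum_{\lambda\in(\mathbb F_p^*)^K}\lambda^{-d}Z_i(\lambda).
\]
We add these coefficients one at a time, and merge the residues one prime at a time by the Chinese remainder theorem. This uses $O(\log m)$ bits and polylogarithmically many evaluations.
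\end{proof}

\section{Arbitrary patterns}

\begin{definition}\label{def:rd}
In an elimination tree of $G$, the root is \emph{top}. Any other vertex is top unless its parent is top and adjacent to it in $G$. Let $\nu(F)$ be the smaller of the exponents that Theorems~\ref{thm:sparse} and~\ref{thm:edges} give for a pattern $F$. For a top vertex $v$, put
\[
c(v)=\min\bigl\{\nu(G_v),\ 1+\max_wc(w)\bigr\}.
\]
Here $w$ ranges over the top vertices whose nearest top proper ancestor is $v$, and an empty maximum is $0$. The \emph{reduced depth} $\rd(G)$ is the least value of $c$ at the root, over all elimination trees of $G$.
\end{definition}

\thmall*

\begin{proof}
Let $v$ be top, with the images of its proper ancestors fixed and recorded in the lists. We count the homomorphisms from $G_v$ in $\Ot(m^{c(v)})$ time. If $c(v)=\nu(G_v)$, we use Theorem~\ref{thm:sparse} or~\ref{thm:edges}.

Otherwise we take a step of the algorithm of \cite{KKMS}. For each allowed image $x$ of $v$, we multiply one factor for each child $u$, and we add up these products. If $u$ is top, its factor is a recursive call. If not, it is a sum over the allowed neighbours of $x$, as images of $u$, of the product of the recursive calls at the children of $u$. This makes $O(m)$ calls in all. The recursion has constant depth, so the space is constant.

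By induction, $c(v)$ is at most the largest number of top vertices on a downward path from $v$. A parent and child that are adjacent in $G$ are never both top. So in a matched elimination tree of depth $d$, each root-to-leaf path has at most $\lceil d/2\rceil$ top vertices.
\end{proof}

\begin{remark}\label{rem:strict}
Take a matched elimination tree of depth $d\ge3$. Suppose that on every root-to-leaf path with $\lceil d/2\rceil$ top vertices, the second-lowest top vertex $v$ has $|V(G_v)|\le4$. Then $c(v)\le2-2\eps$ for these vertices, and so $\rd(G)\le\lceil d/2\rceil-2\eps$.
\end{remark}

\subsection{Lower bounds for formulas}

Formulas here are over a field of characteristic zero. We use Kalorkoti's theorem \cite{Kal}. Let $Y_1,\dots,Y_r$ be disjoint nonempty sets of variables occurring in a polynomial $f$. Let $d_i$ be the transcendence degree of the coefficients of $f$, viewed as a polynomial in $Y_i$. Then every formula for $f$ has size $\Omega(d_1+\dots+d_r)$. Substituting constants for variables cannot increase transcendence degree.

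\thmlower*

\begin{proof}
If $k=h$, the polynomial depends on $n^k$ variables. Otherwise fix an edge $C$ and let $W=V(G)\setminus C$. Since $0<|W|<h$, the edges containing $W$ cover $V(G)$.

For $z\in[n]^W$, let $Y_z$ consist of the entries of the tables $A_p$ with $p\supseteq W$ whose index agrees with $z$ on $W$. These $n^{k-h}$ sets are disjoint. Each extension $x$ of $z$ gives a different monomial in $Y_z$, and its coefficient is $\prod_{p\not\supseteq W}A_p(x|_p)$. Setting all tables other than $A_C$ to $1$ turns these coefficients into the $n^h$ entries of $A_C$. So each $Y_z$ contributes at least $n^h$ to Kalorkoti's bound.
\end{proof}

\thmnouniform*

\begin{proof}
Let $G_s$ consist of a triangle $abc$ and independent vertices $v_1,\dots,v_s$, each adjacent to $a$, $b$ and $c$. The tree with root-to-leaf paths $(a,b,c,v_j)$ is matched, and $G_s$ contains $K_4$. So $\mtd(G_s)=4$.

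Let $n=g^{s/2}$ for an integer $g$. Obtain $H$ from $G_s$ by replacing each vertex with $n$ copies and each edge with a complete bipartite graph. Then $m=\Theta(n^2)$. Consider the part of $\Hom_{G_s}[H]$ that has degree one in the variables of each of these bipartite graphs. Interpolation extracts it at a constant-factor cost in formula size. An endomorphism of $G_s$ that is bijective on edges is an automorphism, so this part equals $|\mathrm{Aut}(G_s)|\cdot\Col_{G_s,n}$. It suffices to bound formulas for $\Col_{G_s,n}$.

Partition $[n]$ into intervals of size $g$. For $\alpha\in[n]$ and an interval $I$, let
\[
Y_{\alpha,I}=\{A_{av_j}(\alpha,y):j\in[s],\ y\in I\}.
\]
These $n^2/g$ sets are disjoint. For $(y_1,\dots,y_s)\in I^s$, the coefficient of $\prod_jA_{av_j}(\alpha,y_j)$ is
\[
\sum_{\beta,\gamma\in[n]}A_{ab}(\alpha,\beta)A_{ac}(\alpha,\gamma)A_{bc}(\beta,\gamma)\prod_{j=1}^sA_{bv_j}(\beta,y_j)A_{cv_j}(\gamma,y_j).
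\]
Identify the ranges of $\beta$ and $\gamma$ with $I^{s/2}$. For $j\le s/2$, set $A_{bv_j}(\beta,y)$ to the indicator of $\beta_j=y$, and set $A_{cv_{j+s/2}}(\gamma,y)$ to the indicator of $\gamma_j=y$. Set all other tables except $A_{bc}$ to $1$. The coefficients become the $n^2$ entries of $A_{bc}$. Kalorkoti's theorem now gives size $\Omega(n^4/g)=\Omega(m^{2-1/s})$.
\end{proof}

\end{document}
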